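\documentclass[12pt]{article}
\usepackage{mathtools,amssymb,amsthm,enumitem,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ahom}{a^{\rm hom}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\m}{m}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title{Fibre Homogenisation at Arbitrary Contrast}
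\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove norm-resolvent estimates for periodic elliptic systems in which the leading coefficient enters only through its lower ellipticity bound $\nu$. For period $\ep$ and dimension $d\ge2$, the worst error of the fibre-homogenised resolvent of Cooper and Waurick, over all such coefficients, is $\ep/(4\pi\sqrt\nu)+O(\ep^2/\nu)$. No translation-invariant approximation has a smaller leading constant. For real scalar equations in the plane, symmetric or not, we show that the classical homogenised operator also obeys resolvent and semigroup estimates depending on $\nu$ alone. This covers all bounded, mean-zero, periodic incompressible planar flows, uniformly in the P\'eclet number. The classical estimate is not uniform in higher dimensions, for planar systems, or for complex coefficients. An abstract version and an application to the Maxwell system are included.
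\end{abstract}

\section{Introduction}

The subject of this article is the way in which the error of periodic homogenisation depends on the coefficients. The model problem is
\[
-\dive a\left(\tfrac{\cdot}{\ep}\right)\nabla u_\ep+u_\ep=f\quad\text{in }\R^d,
\]
where $a$ is periodic and bounded with $\Re a\ge\nu>0$. In many applications the contrast $\|a\|/\nu$ is large and is coupled to $\ep$. The symmetric part of $a$ is large for a composite with a stiff reinforcement, and the skew part is large for diffusion in a strong incompressible flow. One then needs to know whether the error stays small as the contrast grows.

For fixed $a$ the situation is well understood. Birman and Suslina \cite{BiSu} proved that the resolvent is within $\kappa\ep$ of the homogenised resolvent in operator norm, and obtained order $\ep^2$ with a corrector in \cite{BiSu2}. Another method is due to Zhikov and Pastukhova; their survey \cite{ZhPa} also covers parabolic estimates. Non-selfadjoint and locally periodic operators are treated by Senik \cite{Se,Se2}, and skew parts in $BMO$ by Pastukhova \cite{Pa}. Cooper and Waurick \cite{CW} introduced an abstract scheme for operator families $M(\theta)+\ep^{-1}A(\theta)$. It gives an order $\ep$ estimate in terms of a tensor $\ahom(\theta)$ that depends on the quasimomentum $\theta$, the classical tensor being $\ahom(0)$. In each of these works the constant depends on an upper bound for $a$. The one produced in \cite{CW} grows like $\|a\|^4$.

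Operator estimates at high contrast are available for prescribed families of microstructures, such as soft or stiff inclusions and anisotropic fibres, see \cite{ChCo,CKS,CoKa}. For general microstructures there is an obstruction: when $d\ge3$, stiff thin fibres lead to non-local limits, as found by Fenchenko and Khruslov \cite{FeKh}, see also \cite{BeBo}. Briane and Casado-D\'iaz \cite{BrCa1,BrCa2} showed that this cannot happen for equicoercive scalar diffusion energies in the plane, see also \cite{BBC}. Briane and Vanninathan \cite{BrVa} deduced the convergence of the first Bloch eigenvalue for symmetric planar conductivities whose homogenised matrices converge. These planar results rest on compactness and give no rate. For strong flows, the range of validity of homogenisation is studied in \cite{Fa}, and in detail for cellular flows in \cite{IKNR,HIKNP}.

Here we remove the upper bound from the estimates. In Section~\ref{s:abs} we prove a form of the abstract theorem of \cite{CW} that needs only a lower bound for $\Re M(\theta)^{-1}$. In Section~\ref{s:ell} we show that, for all systems in all dimensions, the fibre-homogenised resolvent of the model problem has error at most
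\[
\frac{\ep}{4\pi\sqrt\nu}+\frac{\ep^2}{4\nu},
\]
and that $1/(4\pi)$ is optimal for $d\ge2$, see Theorem~\ref{t:fib}. The argument combines the decomposition of \cite{CW} with duality. The underlying principle, that exact elimination of the fine scales leaves an error controlled by the lower ellipticity bound, is familiar from numerical homogenisation \cite{BeOw,MaPe}.

In Section~\ref{s:cl} we determine when $\ahom(\theta)$ can be replaced by $\ahom(0)$ without losing this uniformity. The principal result there, Theorem~\ref{t:plane}, is that this is possible for every real scalar equation in the plane, for the resolvent and also for the semigroup. No symmetry is assumed, and no bound on $a$ or on $\ahom(0)$ enters. Examples show that each of the words `real', `scalar' and `plane' is needed, apart from the elementary case $d=1$. So the two approximations, shown in \cite{CW} to be equivalent for fixed $a$, are not equivalent at high contrast. Section~\ref{s:max} deals with the Maxwell system.

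To our knowledge, Theorems~\ref{t:fib} and~\ref{t:plane} are the first order-sharp operator estimates in periodic homogenisation that are uniform over all coefficients with a given lower bound. Throughout, inner products are linear in the first argument, and numbered references to \cite{CW} follow its arXiv version.

\section{Abstract fibre homogenisation without uniform coercivity}\label{s:abs}

Let $(H_\theta)_{\theta\in\Theta}$ be Hilbert spaces with orthogonal decompositions $H_\theta=N(\theta)\oplus R(\theta)$. We write $\iota_N,\iota_R$ for the embeddings of the two summands and $\pi_N,\pi_R$ for the orthogonal projections onto them. For $\ep>0$ we study
\[
\mathcal B_\ep(\theta)\coloneqq M(\theta)+\tfrac1\ep A(\theta).
\]

\begin{hypothesis}\label{h}
There are $C_R,\gamma>0$ such that, for every $\theta\in\Theta$,
\begin{enumerate}
\item $A(\theta)$ is skew-selfadjoint and $\pi_RA(\theta)\subseteq A(\theta)\pi_R$;
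\item $\iota_R^*A(\theta)\iota_R$ has a bounded inverse of norm at most $C_R$;
\item $M(\theta)\in L(H_\theta)$ is boundedly invertible and $\Re M(\theta)^{-1}\ge1/\gamma$.
\end{enumerate}
\end{hypothesis}

By (a), both summands reduce $A(\theta)$, so its parts in them are skew-selfadjoint. By (c), $\|M(\theta)\|\le\gamma$ and $\Re M(\theta)\ge\gamma^{-1}\|M(\theta)^{-1}\|^{-2}$. The last bound need not be uniform in $\theta$. It does ensure that $\mathcal B_\ep(\theta)^{-1}$ and
\[
\mathcal G_\ep(\theta)\coloneqq\iota_N\big(\iota_N^*\mathcal B_\ep(\theta)\iota_N\big)^{-1}\iota_N^*
\]
exist, since the sum of a skew-selfadjoint operator and a bounded coercive one is boundedly invertible \cite[Lemma 2.5]{CW}.

\begin{theorem}\label{t:abs}
Assume Hypothesis~\ref{h}, and let $\ep>0$, $\theta\in\Theta$. Then
\begin{equation}\label{e:abs1}
\big\|M(\theta)\big(\mathcal B_\ep(\theta)^{-1}-\mathcal G_\ep(\theta)\big)M(\theta)\big\|\le\gamma^2C_R\,\ep .
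\end{equation}
If $\Re M(\theta)\ge c>0$, then also
\begin{equation}\label{e:abs2}
\big\|\mathcal B_\ep(\theta)^{-1}-\mathcal G_\ep(\theta)\big\|\le c^{-2}\|M(\theta)\|^2C_R\,\ep .
\end{equation}
Both inequalities hold with $(\pi_NM(\theta)\pi_N+\frac1\ep A(\theta))^{-1}$ in place of $\mathcal G_\ep(\theta)$, provided that $\gamma^2C_R\ep$ and $C_R\ep$, respectively, are added on the right.
\end{theorem}

\begin{remark}\label{r:abs}\
\begin{enumerate}
\item Theorem 2.2 of \cite{CW} assumes $\Re M(\theta)\ge c$ and $\|M(\theta)\|\le\|M\|_\infty$ for all $\theta$, and has the constant $2C_R(1+\|M\|_\infty/c)^2+C_R$. Its assumptions imply Hypothesis~\ref{h} with $\gamma=\|M\|_\infty^2/c$, so Theorem~\ref{t:abs} contains it with a smaller constant. The main gain is that \eqref{e:abs1} does not involve $c$.
\item The constant in \eqref{e:abs1} is optimal: take $H_\theta=R(\theta)=\C$, $M=\gamma$, $A=\ii/C_R$, and let $\ep\to0$.
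\item The factors $M(\theta)$ in \eqref{e:abs1} cannot be dropped. On $N\oplus R=\C\oplus\C$ take $A=\diag(0,\ii)$ and $M=\left(\begin{smallmatrix}2t^2&t\\t&1\end{smallmatrix}\right)$ with $0<t\le1$, so that $\gamma=3$ is admissible. The upper left entry of $\mathcal B_\ep^{-1}-\mathcal G_\ep$ is $t^{-2}$ times a non-zero number independent of $t$.
\end{enumerate}
\end{remark}

The proof rests on two bounds for the residual of an accretive equation.

\begin{lemma}\label{l:res}
Let $H$ be a Hilbert space, $M\in L(H)$ and $f,u\in H$. Suppose that $h\coloneqq f-Mu$ satisfies $\Re\langle h,u\rangle\ge0$.
\begin{enumerate}
\item If $M$ is invertible and $\Re M^{-1}\ge1/\gamma$, then $\|h\|\le\gamma\|M^{-1}f\|$.
\item If $\Re M\ge c>0$, then $\|h\|\le c^{-1}\|M\|\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u=M^{-1}(f-h)$, we have $\gamma^{-1}\|h\|^2\le\Re\langle h,M^{-1}h\rangle\le\Re\langle h,M^{-1}f\rangle$, which gives (a). For (b), put $m=\|M\|$ and $\lambda=m^2/c$. Then $\|Mu\|^2-2\lambda\Re\langle Mu,u\rangle\le-m^2\|u\|^2$, and hence $\|Mu-\lambda u\|^2\le(\lambda^2-m^2)\|u\|^2$. Therefore
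\begin{align*}
\|h\|^2&\le\|h\|^2+2\lambda\Re\langle h,u\rangle
=\|f\|^2-2\Re\langle f,Mu-\lambda u\rangle+\|Mu\|^2-2\lambda\Re\langle Mu,u\rangle\\
&\le\|f\|^2+2(\lambda^2-m^2)^{1/2}\|f\|\|u\|-m^2\|u\|^2\le\lambda^2m^{-2}\|f\|^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:abs}]
We omit $\theta$ and put $S=\iota_R(\iota_R^*A\iota_R)^{-1}\iota_R^*$. Let $u=\mathcal B_\ep^{-1}f$. Projecting the equation onto $R$ and onto $N$ gives
\[
\pi_Ru=\ep S(f-Mu),\qquad\pi_Nu=\mathcal G_\ep(f-M\pi_Ru).
\]
Thus $u-\mathcal G_\ep f=(1-\mathcal G_\ep M)\pi_Ru$, that is,
\begin{equation}\label{e:fact}
\mathcal B_\ep^{-1}-\mathcal G_\ep=\ep\,(1-\mathcal G_\ep M)\,S\,(1-M\mathcal B_\ep^{-1}).
\end{equation}
As $A$ is skew-selfadjoint, $\Re\langle f-Mu,u\rangle=0$. In the same way $\Re\langle g-M^*v,v\rangle=0$ for $v=\mathcal G_\ep^*g$. Lemma~\ref{l:res}(a), applied to $M$ and to $M^*$, yields
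\[
\|(1-M\mathcal B_\ep^{-1})M\|\le\gamma,\qquad\|M(1-\mathcal G_\ep M)\|=\|(1-M^*\mathcal G_\ep^*)M^*\|\le\gamma .
\]
This proves \eqref{e:abs1}. Lemma~\ref{l:res}(b) bounds each bracket in \eqref{e:fact} by $\|M\|/c$, which proves \eqref{e:abs2}. The last assertion follows from $(\pi_NM\pi_N+\frac1\ep A)^{-1}=\mathcal G_\ep+\ep S$ and $\|M\|\le\gamma$.
\end{proof}

\section{Second-order periodic systems of arbitrary contrast}\label{s:ell}

Let $Y=(0,1)^d$, $\Theta=[-\pi,\pi)^d$ and $e_\theta(y)=e^{\ii\theta\cdot y}$. For $\nu>0$ we put
\[
\mathcal M^\#_{n,d}(\nu)\coloneqq\big\{a\in L^\infty(\R^d;L(\C^{n\times d}))\,;\ a\text{ is $\Z^d$-periodic},\ \Re a\ge\nu\big\}.
\]
Each member of this class is bounded, but there is no common bound. Let $s\in L^\infty(\R^d;L(\C^n))$ be $\Z^d$-periodic with $\Re s\ge\sigma>0$, and let $\m(s)=\int_Ys$. We study the operator
\[
\mathcal R_\ep\coloneqq\big(-\dive a(\tfrac\cdot\ep)\nabla+s(\tfrac\cdot\ep)\big)^{-1}\quad\text{on }[L^2(\R^d)]^n .
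\]

Denote by $H^1_\theta$ the space of $u\in[H^1_{\rm loc}(\R^d)]^n$ for which $\overline{e_\theta}u$ is periodic. Norms and inner products of such functions are those of $L^2(Y)$. We set
\[
N(\theta)=e_\theta\C^n,\quad R(\theta)=N(\theta)^\perp,\quad\hat u=\int_Y\overline{e_\theta}\,u,\quad u_R=u-e_\theta\hat u,\quad V_\theta=H^1_\theta\cap R(\theta).
\]
Expansion in the orthonormal basis $(e_{\theta+2\pi z})_{z\in\Z^d}$ shows that $\nabla V_\theta\perp e_\theta\C^{n\times d}$ and
\begin{equation}\label{e:gap}
\|\nabla u\|^2\ge|\theta|^2|\hat u|^2+\rho(\theta)^2\|u_R\|^2\quad(u\in H^1_\theta),\qquad\rho(\theta)\coloneqq\max\{\pi,2\pi-|\theta|\}.
\end{equation}
Let $L(\theta)$ be the m-accretive operator in $[L^2(Y)]^n$ associated with the form $\fa(u,\varphi)=\langle a\nabla u,\nabla\varphi\rangle$ on $H^1_\theta$. The Gelfand transform
\[
\mathcal U_\ep f(\theta,y)=\left(\tfrac{\ep}{2\pi}\right)^{d/2}\sum_{k\in\Z^d}f(\ep(y+k))e^{-\ii\theta\cdot k}
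\]
is unitary and, see \cite[Section 3]{CW},
\[
\mathcal R_\ep=\mathcal U_\ep^{-1}\int_\Theta^\oplus G(\theta)\,d\theta\;\mathcal U_\ep,\qquad G(\theta)\coloneqq(\ep^{-2}L(\theta)+s)^{-1}.
\]

The fibre-homogenised tensor of \cite{CW} is defined by
\[
\ahom(\theta)X\coloneqq\int_Y\overline{e_\theta}\,a(\nabla\chi_X+e_\theta X)\qquad(X\in\C^{n\times d}),
\]
where $\chi_X\in V_\theta$ solves
\begin{equation}\label{e:cell}
\langle a(\nabla\chi_X+e_\theta X),\nabla\varphi\rangle=0\qquad(\varphi\in V_\theta).
\end{equation}
This problem is uniquely solvable by \eqref{e:gap} and the Lax--Milgram lemma. Choosing $\varphi=\chi_X$ gives $\Re\langle\ahom(\theta)X,X\rangle\ge\nu\|\nabla\chi_X+e_\theta X\|^2\ge\nu|X|^2$. Let $G^{\rm fib}(\theta)$ be defined like $G(\theta)$, with the constant coefficients $\ahom(\theta)$, $\m(s)$ in place of $a$, $s$, and let
\[
\mathcal R^{\rm fib}_\ep\coloneqq\mathcal U_\ep^{-1}\int_\Theta^\oplus G^{\rm fib}(\theta)\,d\theta\;\mathcal U_\ep .
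\]
This is the approximation of \cite[Theorem 3.1]{CW}. It is a Fourier multiplier.

\begin{theorem}[Uniform fibre homogenisation]\label{t:fib}
Let $d,n\ge1$ and $\ep,\nu>0$.
\begin{enumerate}
\item For all $a\in\mathcal M^\#_{n,d}(\nu)$,
\[
\|\mathcal R_\ep-\mathcal R^{\rm fib}_\ep\|\le\frac1\pi\Big(\frac{\|s\|}{\sigma}+\frac12\Big)\frac{\ep}{\sqrt{\nu\sigma}} .
\]
\item If $s=1$, then for all $a\in\mathcal M^\#_{n,d}(\nu)$,
\[
\|\mathcal R_\ep-\mathcal R^{\rm fib}_\ep\|\le\frac{\ep}{4\pi\sqrt\nu}+\frac{\ep^2}{4\nu}.
\]
\item If $s=1$ and $d\ge2$, there is a real $a\in\mathcal M^\#_{n,d}(\nu)$, depending on $\ep$, such that every bounded operator $T$ commuting with all translations satisfies
\[
\|\mathcal R_\ep-T\|\ge\frac{\ep}{4\pi\sqrt\nu}-\frac{\ep^2}{4\nu}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item The coefficient $a$ may depend on $\ep$ in any manner. For fixed $s$, the error tends to zero as soon as $\ep^2/\nu\to0$.
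\item In the first-order formulation of \cite[Section 3]{CW}, the operator $M(\theta)^{-1}$ is the direct sum of $s^{-1}$ and a compression of $a$. Hypothesis~\ref{h} then holds with $\gamma$ independent of $\|a\|$, whereas $c$ degenerates as $\|a\|\to\infty$. This explains the uniformity. To obtain the stated constants we work with the second-order form of \eqref{e:fact}, which is \eqref{e:id} below.
\end{enumerate}
\end{remark}

We make two reductions, which remain in force in all proofs of this section and the next. First, replacing $(a,\ep)$ by $(a/\nu,\ep/\sqrt\nu)$ does not change $G(\theta)$ or $G^{\rm fib}(\theta)$, so \emph{we assume $\nu=1$}. Second, multiplication by $\overline{e_\theta}$ turns all the above problems into coercive problems on fixed spaces of periodic functions, with forms that are continuous in $\theta$. Hence $\ahom(\theta)$ and the conjugated resolvents are norm-continuous in $\theta$. In particular the direct integrals exist, and their norms are suprema over $\Theta$.

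Define $\ell(\theta)\in L(\C^n)$ by
\[
\langle\ell(\theta)\beta,\beta'\rangle=\langle\ahom(\theta)(\beta\otimes\theta),\beta'\otimes\theta\rangle ,
\]
and define maps from $\C^n$ to $[L^2(Y)]^n$ by $K\beta=\chi_{\ii\beta\otimes\theta}$ and $W\beta=e_\theta\beta+K\beta$. Let $K_*,W_*$ be the same maps for the coefficient $a^*$. We drop $\theta$ from the notation where possible.

\begin{lemma}\label{l:W}
Let $\nu=1$. For $\beta\in\C^n$, $\varphi\in H^1_\theta$ and $v\in\dom(L)$,
\begin{gather}
\fa(W\beta,\varphi)=\langle\ell\beta,\hat\varphi\rangle,\qquad\fa(\varphi,W_*\beta)=\langle\ell\hat\varphi,\beta\rangle,\label{e:W1}\\
|\theta|^2|\beta|^2+\pi^2\max\{\|K\beta\|^2,\|K_*\beta\|^2\}\le\Re\langle\ell\beta,\beta\rangle,\label{e:W2}\\
\ell\hat v=W_*^*Lv,\qquad\|v-W\hat v\|\le\pi^{-2}\|Lv\|.\label{e:W3}
\end{gather}
\end{lemma}

\begin{proof}
The first identity in \eqref{e:W1} holds for $\varphi\in V_\theta$ by \eqref{e:cell}, and for $\varphi\in N(\theta)$ by the definition of $\ell$. For $a^*$ it reads $\fa(\varphi,W_*\beta)=\langle\hat\varphi,\ell_*\beta\rangle$ with some matrix $\ell_*$, and the choice $\varphi=W\beta'$ shows that $\ell_*=\ell^*$. Taking $\varphi=W\beta$ and $\varphi=W_*\beta$ in the respective identities and using \eqref{e:gap}, we get \eqref{e:W2}. The identity in \eqref{e:W3} is the second one in \eqref{e:W1} with $\varphi=v$. Finally, $r=v-W\hat v$ lies in $V_\theta$, so $\pi^2\|r\|^2\le\Re\fa(r,r)=\Re\langle Lv,r\rangle$.
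\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fib}(a)]
Put $Z=(\ep^{-2}\ell+\m(s))^{-1}$ and $G_0f=e_\theta Z\hat f$. The operator $G^{\rm fib}$ preserves each space $e_{\theta+2\pi z}\C^n$. For $z=0$ it agrees with $G_0$. For $z\ne0$ it is the inverse of a matrix with real part at least $\pi^2\ep^{-2}+\sigma$. Thus
\begin{equation}\label{e:high}
\|G^{\rm fib}-G_0\|\le(\pi^2\ep^{-2}+\sigma)^{-1}\le\frac{\ep}{2\pi\sqrt\sigma}.
\end{equation}
Given $f,g\in[L^2(Y)]^n$, let
\[
u=Gf,\quad h=f-su,\qquad\beta=Z^*\hat g,\quad v=e_\theta\beta=G_0^*g,\quad k=g-s^*v .
\]
Then $\ep^{-2}Lu=h$ and $\ep^{-2}\ell^*\beta=\hat k$. By \eqref{e:W1},
\[
\langle h,v+K_*\beta\rangle=\ep^{-2}\fa(u,W_*\beta)=\langle\hat u,\hat k\rangle=\langle u-u_R,k\rangle .
\]
Since $\langle u,k\rangle-\langle h,v\rangle=\langle u,g\rangle-\langle f,v\rangle$, we obtain
\begin{equation}\label{e:id}
\langle(G-G_0)f,g\rangle=\langle u_R,k\rangle+\langle h,K_*\beta\rangle .
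\end{equation}
By \eqref{e:gap} and \eqref{e:W2},
\[
\pi^2\ep^{-2}\|u_R\|^2\le\Re\langle h,u\rangle\le\frac{\|f\|^2}{4\sigma},\qquad
\pi^2\ep^{-2}\|K_*\beta\|^2\le\Re\langle k,v\rangle\le\frac{\|g\|^2}{4\sigma},
\]
where we used $xy-\sigma y^2\le x^2/(4\sigma)$. Together with Lemma~\ref{l:res}(b), this gives
\begin{equation}\label{e:four}
\|u_R\|\le\frac{\ep\|f\|}{2\pi\sqrt\sigma},\quad\|K_*\beta\|\le\frac{\ep\|g\|}{2\pi\sqrt\sigma},\quad\|h\|\le\frac{\|s\|}\sigma\|f\|,\quad\|k\|\le\frac{\|s\|}\sigma\|g\| .
\end{equation}
Hence $\|G-G_0\|\le\pi^{-1}\|s\|\sigma^{-3/2}\ep$, and \eqref{e:high} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fib}(b)]
We estimate the blocks of $G-G^{\rm fib}$ with respect to $N(\theta)\oplus R(\theta)$. If $f,g\in N(\theta)$, then $k\in N(\theta)$ and the right-hand side of \eqref{e:id} equals $-\langle u_R,K_*\beta\rangle$. By \eqref{e:four}, the corresponding block has norm at most $\ep^2/(4\pi^2)$. If $f\in R(\theta)$, then $\pi^2\ep^{-2}\|u_R\|^2\le\Re\langle f,u_R\rangle$, so that
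\begin{equation}\label{e:RR}
\|\pi_RG\pi_R\|\le\ep^2/\pi^2 .
\end{equation}
In view of \eqref{e:high}, the diagonal part of $G-G^{\rm fib}$ has norm at most $2\ep^2/\pi^2$.

The off-diagonal blocks are those of $G$. For $f\in N(\theta)$, inequality \eqref{e:gap} gives
\[
\ep^{-2}\rho(\theta)^2\|u_R\|^2\le\|f\||\hat u|-(1+\ep^{-2}|\theta|^2)|\hat u|^2\le\frac{\|f\|^2}{4(1+\ep^{-2}|\theta|^2)} .
\]
Since $\rho(\theta)^{-1}\le\frac1{2\pi}+\frac{|\theta|}{2\pi^2}$, we find $\|\pi_RG\pi_N\|\le\frac\ep{4\pi}+\frac{\ep^2}{4\pi^2}$. The same argument for $a^*$ bounds $\|\pi_NG\pi_R\|$. The norm of the off-diagonal part is the larger of these two norms. Adding the diagonal part and using $9\le\pi^2$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fib}(c)]
We may assume that $\ep\le1$, since otherwise the bound is negative. We may also take $n=1$, as uncoupled copies cover the general case. The operator $\mathcal U_\ep^{-1}\int^\oplus_\Theta\pi_N\,d\theta\,\mathcal U_\ep$ is the Fourier projection onto the frequencies in $\ep^{-1}\Theta$, so it commutes with $T$. Consequently
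\[
\|\mathcal R_\ep-T\|\ge\sup_{\theta\in\Theta}\|\pi_RG(\theta)\pi_N\| .
\]
Let $a$ differ from the identity matrix only in the entries $a_{12}=-a_{21}=\sqrt2\,\ep^{-1}\sin(2\pi y_2)$. Then $\Re a=1$ and $L=-\Delta+2\pi\ep^{-1}\omega\,\partial_1$, where
\begin{equation}\label{e:om}
\omega(y)\coloneqq\sqrt2\cos(2\pi y_2).
\end{equation}
Take $\theta=(\ep^2,0,\dots,0)$ and $U=1-\frac{\ii\ep}{2\pi}\omega$. We compute
\[
(\ep^{-2}L+1)(e_\theta U)=e_\theta\big((1+\ep^2)U+\omega^2\big)=(2+\ep^2)e_\theta+r,
\]
where $r=e_\theta\big(\omega^2-1-\frac{\ii\ep(1+\ep^2)}{2\pi}\omega\big)$ lies in $R(\theta)$ and $\|r\|^2\le\frac12+\pi^{-2}<1$. Applying $\pi_RG$ and using \eqref{e:RR}, we arrive at
\[
\|\pi_RGe_\theta\|\ge\frac1{2+\ep^2}\Big(\frac\ep{2\pi}-\frac{\ep^2}{\pi^2}\Big)\ge\frac\ep{4\pi}-\frac{\ep^2}4 .\qedhere
\]
\end{proof}

The same bounds give an approximation of order $\ep^2$. It is a contrast-independent counterpart of the corrector estimates in \cite{BiSu2,Pa}.

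\begin{proposition}
Let $s=1$ and $a\in\mathcal M^\#_{n,d}(\nu)$. For all $\ep>0$ and $\theta\in\Theta$,
\[
\big\|G(\theta)-W(\ep^{-2}\ell(\theta)+1)^{-1}W_*^*\big\|\le\frac{\ep^2}{4\nu}.
\]
\end{proposition}

\begin{proof}
Let $\|f\|=1$ and $u=Gf$. By \eqref{e:W3}, $\ep^{-2}\ell\hat u=W_*^*f-\hat u-K_*^*u_R$. With $\alpha=ZK_*^*u_R$ it follows that
\[
u-WZW_*^*f=(u-W\hat u)-e_\theta\alpha-K\alpha .
\]
By \eqref{e:W3} and \eqref{e:four}, $\|u-W\hat u\|\le\ep^2/\pi^2$ and $|\alpha|\le\|K_*Z^*\|\|u_R\|\le\ep^2/(4\pi^2)$. Let $E=\Re\langle\ell\alpha,\alpha\rangle$. From \eqref{e:W2} and $\|u\|\le1$ we get $\ep^{-2}E\le\Re\langle u_R,K_*\alpha\rangle\le\sqrt E/\pi$, and so $\|K\alpha\|\le\sqrt E/\pi\le\ep^2/\pi^2$. The three terms add up to at most $9\ep^2/(4\pi^2)$.
\end{proof}

\section{Comparison with the classical homogenised matrix at arbitrary contrast}\label{s:cl}

We now ask whether the classical approximation
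\[
\mathcal R^{\rm hom}\coloneqq\big(-\dive\ahom(0)\nabla+\m(s)\big)^{-1}
\]
is also uniform in $a$. We denote its fibres by $G^{\rm hom}(\theta)$.

If $d=1$, then $\nabla V_\theta=R(\theta)$, and \eqref{e:cell} says that $a(\nabla\chi_X+e_\theta X)=e_\theta\ahom(\theta)X$. Multiplying by $\overline{e_\theta}a^{-1}$ and integrating gives $\ahom(\theta)=(\int_Ya^{-1})^{-1}$ for all $\theta$. So $\mathcal R^{\rm hom}=\mathcal R_\ep^{\rm fib}$, and Theorem~\ref{t:fib} applies. In the plane we have the following result. The remaining cases are settled by examples at the end of the section.

\begin{theorem}[Uniform homogenisation in the plane]\label{t:plane}
There is an absolute constant $C$ with the following property. Let $a\in\mathcal M^\#_{1,2}(\nu)$ have real entries, and let $\ep,t>0$. Then
\begin{gather}
\|\mathcal R_\ep-\mathcal R^{\rm hom}\|\le C\,\frac{\|s\|}{\sigma}\,\frac{\ep}{\sqrt{\nu\sigma}},\label{e:pres}\\
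\big\|\exp\big(t\dive a(\tfrac\cdot\ep)\nabla\big)-\exp\big(t\dive\ahom(0)\nabla\big)\big\|\le C\,\frac{\ep}{\sqrt{\nu t}},\label{e:psg}
\end{gather}
in the operator norm of $L^2(\R^2)$.
\end{theorem}

By Theorem~\ref{t:fib}(c), the rate $\ep/\sqrt\nu$ in \eqref{e:pres} is optimal. We do not compute $C$.

A bounded, periodic, divergence-free field $b$ of mean zero can be written as $(\partial_2\Psi,-\partial_1\Psi)$ with $\Psi$ bounded and periodic. The choice $a=\left(\begin{smallmatrix}\nu&\Psi\\-\Psi&\nu\end{smallmatrix}\right)$, $\ep=1$ then gives the next statement.

\begin{corollary}
For every real, bounded, $\Z^2$-periodic, divergence-free field $b$ of mean zero, and all $\nu,t>0$,
\[
\big\|e^{t(\nu\Delta-b\cdot\nabla)}-e^{t\dive\ahom(0)\nabla}\big\|\le C(\nu t)^{-1/2}.
\]
\end{corollary}

Thus homogenisation is accurate once $t$ is large compared with the diffusion time $1/\nu$ of one cell, whatever the shape and strength of the flow. On shorter time scales cellular flows are known to behave differently \cite{HIKNP}.

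Until the end of the proof of Theorem~\ref{t:plane}, we have $d=2$, $n=1$, $\nu=1$, and $a$ is real. The letter $C$ denotes absolute constants. The dot product is bilinear, and $\osc$ is the diameter of the essential range. We write $a^{\rm s}=\frac12(a+a^T)$ and
\[
[v]^2\coloneqq\int_Ya^{\rm s}\nabla v\cdot\overline{\nabla v}=\Re\int_Ya\nabla v\cdot\overline{\nabla v}\ge\|\nabla v\|^2,\qquad q(\theta)\coloneqq\ahom(0)\theta\cdot\theta .
\]
The task is to compare the numbers $\ell(\theta)$ and $q(\theta)$. Expanding in powers of $\theta$ would bring in $\|a\|$. We use $|\ell(\theta)|^{1/2}$ as the small parameter instead, and choose nonlinear test functions for which the skew part of $a$ cancels.

The first lemma combines the classical choice of a good circle with Stampacchia's truncation argument \cite{St}. The use of the planar maximum principle to control solutions without an upper bound on $a$ comes from \cite{BrCa2}, see also \cite{BrVa}.

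\begin{lemma}\label{l:osc}
Let $Q=(-1,2)^2$. If $v\in H^1(Q)$ satisfies $-\dive a\nabla v=h\in L^\infty(Q)$, then
\[
\osc_Yv\le C\big(\|\nabla v\|_{L^2(Q)}+\|h\|_\infty\big).
\]
\end{lemma}

\begin{proof}
As $a$ is real, we may assume that $v$ and $h$ are real. By Fubini's theorem there is a disc $D$, concentric with $Y$ and of radius in $(1,\frac32)$, such that $v|_{\partial D}\in H^1(\partial D)$ with tangential derivative of norm at most $C\|\nabla v\|_{L^2(Q)}$. Then $Y\subseteq D\subseteq Q$ and $\osc_{\partial D}v\le C\|\nabla v\|_{L^2(Q)}$.

For $k\ge k_0\coloneqq\max_{\partial D}v$ put $v_k=(v-k)_+\in H^1_0(D)$, $I(k)=\int_Dv_k$ and $m(k)=|\{y\in D;\,v>k\}|$. Testing with $v_k$ gives $\|\nabla v_k\|_{L^2(D)}^2\le\|h\|_\infty I(k)$. By the Cauchy--Schwarz inequality and the planar Sobolev inequality $\|v_k\|_{L^2}\le\|\nabla v_k\|_{L^1}$, we have $I(k)\le m(k)\|\nabla v_k\|_{L^2(D)}$. Hence
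\[
I(k)^{1/2}\le\|h\|_\infty^{1/2}m(k).
\]
If $h=0$, then $v\le k_0$. Otherwise, since $I'=-m$ almost everywhere, $I^{1/2}$ starts at a value not exceeding $|D|\|h\|_\infty^{1/2}$ and decreases at a rate of at least $\frac12\|h\|_\infty^{-1/2}$ until it vanishes. In both cases $v\le k_0+2|D|\|h\|_\infty$ in $D$. The same argument applies to $-v$.
\end{proof}

\begin{proposition}\label{p:sym}
There is an absolute constant $\delta_0\in(0,1)$ such that
\begin{equation}\label{e:sym}
|\ell(\theta)-q(\theta)|\le C|\ell(\theta)|^{3/2}\le\tfrac14|\ell(\theta)|\qquad\text{whenever }|\ell(\theta)|\le\delta_0^2 .
\end{equation}
Moreover,
\begin{equation}\label{e:low}
q(\theta)\ge\tfrac34\min\{|\ell(\theta)|,\delta_0^2\}\qquad(\theta\in\Theta).
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta=|\ell(\theta)|^{1/2}\le\delta_0$, where $\delta_0$ is fixed in the course of the proof.

\emph{Step 1: taking a logarithm.} Let $u=W1\in H^1_\theta$. By \eqref{e:W1} and \eqref{e:W2},
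\begin{equation}\label{e:u}
-\dive a\nabla u=\ell e_\theta\ \text{ in }\R^2,\qquad\hat u=1,\qquad[u]\le\delta,\qquad|\theta|\le\delta .
\end{equation}
Lemma~\ref{l:osc} gives $\osc_Yu\le C\delta$. Also $\|u-e_\theta\|\le\delta/\pi$ by \eqref{e:W2}, and $|e_\theta-1|\le C\delta$ on $Q$. Hence $|u-1|\le C\delta$ on $Y$, and the periodic function $p=\overline{e_\theta}u$ satisfies $|p-1|\le C\delta\le\frac12$ if $\delta_0$ is small. Using the principal branch, put
\[
\phi(y)=\ii\theta\cdot y+\log p(y).
\]
Then $u=e^\phi$, the field $\nabla\phi=\nabla u/u$ is periodic, $[\phi]\le2\delta$, and $|\phi|+|u-1|\le C\delta$ on $Q$.

Let $\zeta\in H^1_{\rm loc}(\R^2)$ be bounded and periodic. The complex conjugate of $\zeta/u$ belongs to $H^1_\theta$. Using it as $\varphi$ in \eqref{e:W1}, we obtain
\begin{equation}\label{e:log}
\int_Ya\nabla\phi\cdot\nabla\zeta=\int_YF\zeta,\qquad F\coloneqq a^{\rm s}\nabla\phi\cdot\nabla\phi+\ell/p .
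\end{equation}
Here we used that $a\xi\cdot\xi=a^{\rm s}\xi\cdot\xi$ for all $\xi\in\C^2$. We have $\|F\|_{L^1(Y)}\le6\delta^2$, and the choice $\zeta=1$ shows that $\int_YF=0$.

\emph{Step 2: comparison with the classical cell solution.} Let $w$ be a real solution of $\dive a\nabla w=0$ for which $w(y)-\theta\cdot y$ is periodic. Then $[w]^2=q(\theta)$, and $w$ is bounded on $Y$ by Lemma~\ref{l:osc}. So $\psi=\phi-\ii w$ is bounded and periodic, and the left-hand side of \eqref{e:log} is unchanged when $\phi$ is replaced by $\psi$. We take $\zeta=\overline\psi$. As $F$ has mean zero,
\begin{equation}\label{e:psi}
[\psi]^2\le6\delta^2\osc_Y\psi .
\end{equation}
To bound the oscillation, consider $v=u-\ii w$. It satisfies
\[
-\dive a\nabla v=\ell e_\theta,\qquad\nabla v=\nabla\psi+(u-1)\nabla\phi .
\]
By Lemma~\ref{l:osc} and the periodicity of $\nabla\psi$ and $\nabla\phi$, we get $\osc_Yv\le C([\psi]+\delta^2)$. Furthermore $|v-\psi-1|=|e^\phi-1-\phi|\le C\delta^2$ on $Y$. Hence $\osc_Y\psi\le C([\psi]+\delta^2)$, and \eqref{e:psi} implies that
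\[
[\psi]\le C\delta^2 .
\]

\emph{Step 3: conclusion.} From $\ii\nabla w=\nabla\phi-\nabla\psi$ we obtain
\[
\Big|q(\theta)+\int_Ya^{\rm s}\nabla\phi\cdot\nabla\phi\Big|\le2[\phi][\psi]+[\psi]^2\le C\delta^3 .
\]
Since $\int_YF=0$, the integral equals $-\ell\int_Yp^{-1}$, which differs from $-\ell$ by at most $C\delta^3$. This proves \eqref{e:sym}, after a further decrease of $\delta_0$.

If $|\ell(\theta)|\le\delta_0^2$, then \eqref{e:low} follows from \eqref{e:sym}. Otherwise, as $\ell$ is continuous and $\ell(0)=0$, there is $\tau\in(0,1)$ with $|\ell(\tau\theta)|=\delta_0^2$. Then $q(\theta)\ge q(\tau\theta)\ge\frac34\delta_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane} -- Part 1]
We prove \eqref{e:pres}. Both $G^{\rm fib}$ and $G^{\rm hom}$ preserve $N(\theta)$ and $R(\theta)$. On $R(\theta)$ both have norm at most $\ep/(2\pi\sqrt\sigma)$, as in \eqref{e:high}. By Theorem~\ref{t:fib}(a), it therefore suffices to estimate
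\[
J\coloneqq\big|(\ep^{-2}\ell+\m(s))^{-1}-(\ep^{-2}q+\m(s))^{-1}\big| .
\]
Let $\delta=|\ell|^{1/2}$. If $\delta\le\delta_0$, then \eqref{e:sym} shows that $q$ and $\Re\ell$ are at least $\delta^2/2$, and
\[
J\le\frac{C\ep^{-2}\delta^3}{(\frac12\ep^{-2}\delta^2+\sigma)^2}\le\frac{C\ep}{\sqrt\sigma}.
\]
If $\delta>\delta_0$, let $z$ be either $\ell$ or $q$. Then $\Re z\ge0$, and $|z|\ge\frac34\delta_0^2$ by \eqref{e:low}. The number $x=|\ep^{-2}z+\m(s)|$ is at least $\sigma$, so $\ep^{-2}|z|\le x+\|s\|\le2\|s\|\sigma^{-2}x^2$. Hence $J\le C\ep\|s\|^{1/2}/\sigma\le C\ep\|s\|\sigma^{-3/2}$.
\end{proof}

The forms $\fa$ are not uniformly sectorial, so the semigroup estimate does not follow by the usual contour integral. The next lemma is our substitute. It excludes slowly decaying modes that oscillate rapidly in time.

\begin{lemma}\label{l:tau}
There is an absolute constant $\eta_0>0$ with the following property. If $\tau\in\R$, $v\in\dom(L(\theta))$, $\|v\|=1$ and $\|(L(\theta)+\ii\tau)v\|=\eta^2$ with $0\le\eta\le\eta_0$, then $|\tau|\le C\eta^2$.
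\end{lemma}

\begin{proof}
We have $[v]^2=\Re\langle(L+\ii\tau)v,v\rangle\le\eta^2$, and we may assume that $\hat v\ge0$. For small $\eta_0$, \eqref{e:gap} gives $\|v_R\|\le\eta$, $1-\hat v\le\eta^2$ and $|\theta|\le2\eta$. So the periodic function $p=\overline{e_\theta}v$ satisfies $\|p-1\|_{H^1(Y)}\le C\eta$. By Fubini's theorem and the one-dimensional Sobolev embedding, there is $y^0\in Y$ such that the trace of $p-1$ on the horizontal and vertical lines through $y^0$ is bounded by $C\eta$. For $Y'=y^0+Y$ and small $\eta_0$ it follows that
\begin{equation}\label{e:cellY}
|v-1|\le\tfrac12\ \text{ on }\partial Y',\qquad\|v-1\|_{L^2(Y')}\le C\eta .
\end{equation}

Identify $\C$ with $\R^2$. Fix once and for all a real function $\Phi\in C_c^\infty(\C)$ that equals $\arg z$ near the disc $|z-1|\le\frac12$, and put $\Gamma=\partial_1\Phi+\ii\partial_2\Phi$. On that disc $\Gamma(z)=\ii z/|z|^2$. The function $g=\Gamma(v)\in H^1(Y')$ therefore has trace $\ii v/|v|^2$, which is $\theta$-quasi-periodic. So $g$ extends from $Y'$ to an element of $H^1_\theta$ with $|g|\le C$.

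Write $v=v_1+\ii v_2$. By the chain rule and the symmetry of the Hessian of $\Phi$,
\[
\Re\fa(v,g)=\sum_{j,k=1}^2\int_{Y'}(\partial_j\partial_k\Phi)(v)\,a\nabla v_j\cdot\nabla v_k=\sum_{j,k=1}^2\int_{Y'}(\partial_j\partial_k\Phi)(v)\,a^{\rm s}\nabla v_j\cdot\nabla v_k .
\]
Hence $|\Re\fa(v,g)|\le C[v]^2\le C\eta^2$. The function $\ii z\overline{\Gamma(z)}$ is bounded and equals $1$ for $|z-1|\le\frac12$. By \eqref{e:cellY} and Chebyshev's inequality, $\Re\langle\ii v,g\rangle\ge1-C\eta^2\ge\frac12$. The assertion follows on taking real parts in
\[
\tau\langle\ii v,g\rangle=\langle(L+\ii\tau)v,g\rangle-\fa(v,g).\qedhere
\]
\end{proof}

We shall also use Wei's form of the Gearhart--Pr\"uss theorem \cite[Theorem 1.3]{We}. If $L$ is m-accretive in a Hilbert space, and $\|(L+\ii\tau)v\|\ge c\|v\|$ for all $\tau\in\R$ and $v\in\dom(L)$, then
\begin{equation}\label{e:wei}
\|e^{-tL}\|\le e^{\pi/2-ct}\qquad(t\ge0).
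\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:plane} -- Part 2]
We prove \eqref{e:psg}. The fibres of the two semigroups depend on $t$ and $\ep$ only through $t/\ep^2$, so let $\ep=1$. The homogenised fibre equals $e^{-tq}$ on $N(\theta)$ and has norm at most $e^{-\pi^2t}$ on $R(\theta)$. It is thus enough to show that
\begin{equation}\label{e:goal}
\|e^{-tL}-e^{-tq}\pi_N\|\le Ct^{-1/2}\qquad(\theta\ne0).
\end{equation}
For $\theta\neq0$, the operator $L$ is invertible by \eqref{e:gap}, and $\delta\coloneqq|\ell|^{1/2}>0$. Put $T=\ell L^{-1}$. By \eqref{e:W3}, $\|T-WW_*^*\|\le\delta^2/\pi^2$. By \eqref{e:W2}, $\|K\|,\|K_*\|\le\delta/\pi$. Therefore
\begin{equation}\label{e:T}
\|T-\pi_N\|\le\delta+\delta^2 .
\end{equation}

Suppose first that $\delta\le\delta_1$, where $\delta_1\le\min\{\delta_0,\frac1{16}\}$ is an absolute constant chosen below. On the circle $|z-1|=\frac12$ the resolvents of $\pi_N$ and $T$ have norms at most $2$ and $4$. The Riesz projection $P$ of $T$ for this circle therefore satisfies $\|P-\pi_N\|\le8\delta\le\frac12$. In particular $P$ has rank one, and $TP=\mu P$ with $|\mu-1|\le2\delta$ by \eqref{e:T}. Since $P$ commutes with $L^{-1}$, it commutes with the semigroup, and $e^{-tL}P=e^{-t\lambda}P$ for $\lambda=\ell/\mu$. Proposition~\ref{p:sym} gives $|\lambda-q|\le C\delta^3$ and $q\ge\frac34\delta^2$. We fix $\delta_1$ so that these imply $\Re\lambda\ge\delta^2/2$.

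For $v\in\ker P\cap\dom(L)$ we have $\|\pi_Nv\|\le\frac12\|v\|$, and so $\Re\langle Lv,v\rangle\ge\pi^2\|v_R\|^2\ge\|v\|^2$. It follows that $\|e^{-tL}(1-P)\|\le2e^{-t}$. Altogether,
\[
\|e^{-tL}-e^{-tq}\pi_N\|\le2e^{-t}+C(\delta+t\delta^3)e^{-t\delta^2/2}\le Ct^{-1/2}.
\]

Suppose now that $\delta>\delta_1$. Then $q\ge\frac34\delta_1^2$ by \eqref{e:low}, and $\|L^{-1}\|\le C$ by \eqref{e:T}. Let $v\in\dom(L)$ with $\|v\|=1$, let $\tau\in\R$, and put $\eta=\|(L+\ii\tau)v\|^{1/2}$. Either $\eta>\eta_0$, or Lemma~\ref{l:tau} gives $1\le C\|Lv\|\le C\eta^2$. In both cases $\eta^2\ge c$ for an absolute constant $c>0$. By \eqref{e:wei}, both operators in \eqref{e:goal} decay exponentially at an absolute rate, and \eqref{e:goal} follows.
\end{proof}

\subsection*{Examples in which the classical estimate is not uniform}

In each of the following cases the classical error can be of order one for every period, although Theorem~\ref{t:fib} applies. The first example is the fibre structure of \cite{FeKh}, whose first Bloch eigenvalue is studied in \cite{BrVa}. The second is a simple relative of the stiff elastic structures of \cite{PiSe,BrCE}.

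\begin{proposition}\label{p:ex}
Let $s=1$ and $\ep,\nu>0$. The supremum of $\|\mathcal R_\ep-\mathcal R^{\rm hom}\|$ is at least $1$ over each of the following subsets of $\mathcal M^\#_{n,d}(\nu)$:
\begin{enumerate}
\item the real symmetric coefficients, if $d\ge3$ and $n\ge1$;
\item the real symmetric coefficients, if $d=2$ and $n\ge2$;
\item all complex coefficients, if $d=2$ and $n=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By adding uncoupled components, it suffices to treat the smallest $n$ in each case. We compare $\langle Gf,f\rangle$ with $\langle G^{\rm hom}f,f\rangle$ for a unit vector $f\in N(\theta)$. Below, $\Lambda$ is large, $\xi>0$ is small, and $\omega$ is given by \eqref{e:om}. For symmetric $a$, the variational principle gives
\begin{equation}\label{e:var}
\langle Gf,f\rangle\ge1-\|u-f\|^2-\ep^{-2}\fa(u,u)\qquad(u\in H^1_\theta).
\end{equation}

(a) Let $a=1+\Lambda|D|^{-1}1_D(y_1,y_2)$ on $Y$, where $D$ is a small disc in $(0,1)^2$. Take $\theta=(0,0,\ep\xi,0,\dots,0)$ and $f=e_\theta$. The third column of $a$ is divergence-free, so the corresponding classical cell solution vanishes and $\langle G^{\rm hom}f,f\rangle=(1+(1+\Lambda)\xi^2)^{-1}$. Points have zero capacity in the plane. Hence there are periodic functions $\zeta_D(y_1,y_2)$ that vanish on $D$ and tend to $1$ in $H^1(Y)$ as $D$ shrinks to a point. With $u=e_\theta\zeta_D$, the right-hand side of \eqref{e:var} tends to $1-\xi^2$. Now let $\Lambda\to\infty$ and then $\xi\to0$.

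(b) For $\alpha>0$ define $a$ by $\langle aX,X\rangle=|X|^2+\Lambda|\alpha\omega X_{11}+X_{21}|^2$, where $X_{ij}$ corresponds to $\partial_ju_i$. For constant $X$ the field $aX$ is divergence-free, so $\ahom(0)=\int_Ya$. With $\theta=(\ep\xi,0)$ and $f=e_\theta(1,0)$ we find $\langle G^{\rm hom}f,f\rangle=(1+(1+\Lambda\alpha^2)\xi^2)^{-1}$. The choice $u=e_\theta(1,-\alpha\omega)$ in \eqref{e:var} gives
\[
\langle Gf,f\rangle\ge1-\alpha^2-\xi^2(1+\alpha^2)-4\pi^2\alpha^2\ep^{-2}.
\]
Let $\Lambda\to\infty$ and then $\alpha,\xi\to0$.

(c) Let $a=\diag(1+\ii\Lambda\omega,1)$. Then $\Re a=1$ and, the columns being divergence-free, $\ahom(0)=1$. For $\theta=(\ep\xi,0)$ and $f=e_\theta$ we have $\langle G^{\rm hom}f,f\rangle=(1+\xi^2)^{-1}$. The functions $Gf$ are bounded in $H^1(Y)$ as $\Lambda\to\infty$. Dividing the equation by $\Lambda$, we see that every weak limit point $u$ satisfies $\langle\omega\partial_1u,\partial_1\varphi\rangle=0$ for all $\varphi\in H^1_\theta$. Take $\varphi=e_\theta\zeta(y_2)$ with $\zeta$ smooth and periodic. Since $\omega\ne0$ almost everywhere, we get $\int_0^1\overline{e_\theta}u\,dy_1=0$ for almost all $y_2$. Thus $\langle Gf,f\rangle\to0$, and it remains to let $\xi\to0$.
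\end{proof}

Combining this with the case $d=1$ and Theorem~\ref{t:plane}, we obtain a complete answer to the question posed at the start of the section.

\begin{corollary}
Let $s=1$ and $\nu>0$. As $\ep\to0$, the norm $\|\mathcal R_\ep-\mathcal R^{\rm hom}\|$ tends to zero uniformly over the real $a\in\mathcal M^\#_{n,d}(\nu)$ if and only if $d=1$ or $(d,n)=(2,1)$. It does so uniformly over all of $\mathcal M^\#_{n,d}(\nu)$ if and only if $d=1$. In these cases it is at most $C\ep/\sqrt\nu$.
\end{corollary}

\section{Application to the Maxwell system with degenerating coefficients}\label{s:max}

For the Maxwell system, Theorem~\ref{t:abs} removes the \emph{lower} bound on the material coefficients. As in \cite[Section 5]{CW}, the period is now called $\eta$, while $\ep$ and $\mu$ are the permittivity and the permeability. We assume that both belong to $\mathcal M^\#_{1,3}(\nu)$ for some $\nu>0$, whose value plays no role. Put
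\[
M=\begin{pmatrix}\ep&0\\0&\mu\end{pmatrix},\qquad M_\eta=M(\tfrac\cdot\eta),\qquad A=\begin{pmatrix}0&-\curl\\\curl&0\end{pmatrix}.
\]
The transform $\mathcal U_\eta$ takes $M_\eta$ to $M$, and $A$ to the direct integral of $\eta^{-1}A(\theta)$. Here $A(\theta)$ is formed in the same way from the selfadjoint operator $\curl_\theta$, which acts on $e_{\theta+2\pi z}\C^3$ as $\ii(\theta+2\pi z)\times$. With $V_\theta$ the scalar space of Section~\ref{s:ell}, let
\[
{\rm n}(\theta)=e_\theta\C^3\oplus\nabla V_\theta,\qquad N(\theta)={\rm n}(\theta)\oplus{\rm n}(\theta).
\]
The approximation of \cite[Theorem 5.2]{CW} is
\[
\mathcal S_\eta\coloneqq\mathcal U_\eta^{-1}\int_\Theta^\oplus\big(\pi_NM\pi_N+\tfrac1\eta A(\theta)\big)^{-1}d\theta\;\mathcal U_\eta .
\]

\begin{theorem}\label{t:max}
If $\Re\ep^{-1}\ge1/\gamma$ and $\Re\mu^{-1}\ge1/\gamma$, then for all $\eta>0$
\[
\big\|M_\eta\big((M_\eta+A)^{-1}-\mathcal S_\eta\big)M_\eta\big\|\le\frac{2\gamma^2}{\pi}\,\eta .
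\]
\end{theorem}

For selfadjoint coefficients the assumption is simply $\ep,\mu\le\gamma$. For example, if $\ep=1$ and $0<\mu\le1$, then the electric field generated by a current $J\in[L^2(\R^3)]^3$ is approximated to within $2\eta\|J\|/\pi$, however small $\mu$ is and on whatever set.

\begin{proof}[Proof of Theorem~\ref{t:max}]
The space ${\rm n}(\theta)^\perp$ is the closed span of the fields $c\,e_{\theta+2\pi z}$ with $z\ne0$ and $c\perp\theta+2\pi z$. It reduces $\curl_\theta$, and $|(\theta+2\pi z)\times c|\ge\pi|c|$ for such $c$. So Hypothesis~\ref{h} holds with $C_R=1/\pi$. The same Fourier description shows that $\pi_N$, $A(\theta)\pi_N$ and $\iota_R(\iota_R^*A(\theta)\iota_R)^{-1}\iota_R^*$ are norm-continuous in $\theta$ after conjugation by $e_\theta$, so the direct integral defining $\mathcal S_\eta$ exists. The last assertion of Theorem~\ref{t:abs}, applied in each fibre, gives the estimate.
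\end{proof}

\end{document}
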